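\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{times}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\usepackage[ruled,linesnumbered,vlined]{algorithm2e}

\newcommand{\bX}{\mathbf{X}}
\newcommand{\bY}{\mathbf{Y}}
\newcommand{\hc}{\hat{c}}
\newcommand{\ph}{\varphi}
\newcommand{\eps}{\varepsilon}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\title{Approximately EFX Allocations for Chores:\\ The Golden Ratio for Three Agents}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study approximations of envy-freeness up to any item (EFX) when $m$ indivisible chores are divided among $n$ agents with additive costs.
Zhou and Wu gave polynomial-time algorithms with ratio $2+\sqrt6$ for three agents and $3n^2-n$ for $n\geq 4$ agents, and later work lowered these ratios to $2$ and $3+\eps$.
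No ratio below $2$ was known for three agents, even as an existence result.
We prove that three agents always admit a $\ph$-EFX allocation, where $\ph=(1+\sqrt5)/2\approx1.618$, and we compute one in $O(m^3)$ time.
The proof is elementary and uses neither prices nor fixed points.
For $n\geq4$ agents we obtain a lower-order improvement, namely a polynomial-time algorithm with ratio $3-2/n+\eps$.
\end{abstract}

\section{Introduction}

Suppose that a set $M$ of $m$ indivisible chores has to be divided among a set $N$ of $n$ agents, each with her own additive cost function.
Envy cannot always be avoided, as a single chore shows.
A natural substitute is \emph{envy-freeness up to any item} (EFX)~\cite{CKMPSW19}: whichever item is deleted from an agent's bundle, what remains should cost her no more than any other bundle.
In an \emph{$\alpha$-EFX} allocation it may cost her up to $\alpha$ times as much.
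He and Tao~\cite{HT26} showed that EFX allocations of chores need not exist when $n\geq4$.
For three agents the question is open.

The first non-trivial approximations for general additive chores are due to Zhou and Wu~\cite{ZW24}, who obtained the ratio $2+\sqrt6$ for three agents and $3n^2-n$ for $n\geq 4$ agents, both in polynomial time.
For three agents, the ratio was lowered to $2$ by Afshinmehr et al.~\cite{AADM24}; see also the independent work of Christoforidis and Santorinaios~\cite{CS24}.
For general $n$, Garg, Murhekar and Qin~\cite{GMQ25} proved that $4$-EFX allocations exist, and Garg and Murhekar~\cite{GM26} improved this to $2$, using a theorem of Mahara~\cite{Mah26}.
The best ratio achieved in polynomial time for general $n$ is $3+\eps$, due independently to Qin et al.~\cite{QFLLC26} and Murhekar~\cite{Mur26}.
Thus both the combinatorial and the market-based arguments stop at the ratio $2$.
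To the best of our knowledge, no smaller constant was known for any $n\geq3$.

\subsection{Main Results}

Our main result goes below $2$ for three agents, with no restriction on the additive costs or on the number of items.

\smallskip\noindent
{\bf Result 1} (Theorem~\ref{thm:three}){\bf .}
{\em Every instance with three additive agents has a $\ph$-EFX allocation, where $\ph=(1+\sqrt5)/2\approx 1.618$, and one can be found in $O(m^3)$ time.}
\smallskip

We also bring the polynomial-time ratio for an arbitrary number of agents strictly below $3$.

\smallskip\noindent
{\bf Result 2} (Theorem~\ref{thm:general}){\bf .}
{\em For $n\geq4$ additive agents and $\eps>0$, a $(3-2/n+\eps)$-EFX allocation can be found in time polynomial in the input length and $1/\eps$.}
\smallskip

Result~1 improves both the best existence guarantee and the best algorithmic guarantee for three agents.
Result~2 is more modest.
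It relies on the equilibrium algorithm of~\cite{Mur26}, its gain over $3+\eps$ vanishes as $n$ grows, and it does not improve the existence bound of $2$.

\paragraph{Main Challenge}
Let agent $3$ divide the items into three bundles that are EFX for her.
This solves the instance unless agents $1$ and $2$ both insist on the same bundle $P$.
In that case one can make $P$ less attractive by adding an item that agent $3$ finds cheap, and repeat.
This plan is due to Akrami et al., who used it for goods~\cite{AACGMM23} and for a relaxation of EFX for chores~\cite{ACGMM23}.
For EFX with chores it can overshoot.
An item that is negligible for agent $3$ may be very costly for the other two agents, and after it is added nobody is willing to take $P$.

\paragraph{Our Techniques}
We show that an item that overshoots is useful.
For agents $1$ and $2$ it is costly enough to replace an entire bundle, and agent $3$ can always take it on its own.
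Hence we can either finish immediately, or regroup the items outside $P$ so that a different item can be added to $P$.
The regrouping ignores the costs of agent $3$, so we do not insist that she accepts both of the other bundles at all times.
We require instead that $P$ is an \emph{anchor}: however the remaining items are split in two, she may decide which parts to accept without looking at $P$.
She can then rebalance these parts by moving items between them.
The bundle $P$ never loses an item, which bounds the running time.
The golden ratio enters through the identity $1+1/\ph=\ph$.

For general $n$ we keep the scheme of~\cite{GMQ25,QFLLC26,Mur26}, which computes an equilibrium, rounds it, and repairs the envy.
The gain comes from a rounding step that loses only a $1-1/n$ fraction of an item.

\subsection{Other Related Works}

Exact EFX allocations of chores can be computed when the agents rank the items identically~\cite{LLW22} and when $m\leq2n$~\cite{KMS23}.
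For three agents they exist when $m\leq8$~\cite{Zha26}.
For four agents, no ratio below $11/10$ can be guaranteed~\cite{QFLLC26}.
For goods, EFX allocations exist for three additive agents~\cite{CGM20}, and the golden ratio appears in the approximation algorithm of Amanatidis et al.~\cite{AMN20}, which uses different arguments.

\subsection{Paper Outline}
Section~\ref{sec:prelim} fixes the notation.
Section~\ref{sec:three} treats three agents and Section~\ref{sec:general} treats four or more agents.
Section~\ref{sec:conclusion} lists some open questions.

\section{Preliminaries}\label{sec:prelim}

Each agent $i\in N$ has a cost $c_i(e)\geq0$ for each item $e\in M$, and a bundle $X\subseteq M$ costs her $c_i(X)=\sum_{e\in X}c_i(e)$.
We abbreviate $X\cup\{e\}$ to $X+e$ and $X\setminus\{e\}$ to $X-e$.
Parts of a partition may be empty.
An allocation $\bX=(X_1,\ldots,X_n)$ is a partition of $M$ in which agent $i$ gets $X_i$.
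In statements about running time the costs are rational.
Let
\begin{equation*}
\hc_i(X)=\max_{e\in X}c_i(X-e)=c_i(X)-\min_{e\in X}c_i(e),\qquad \hc_i(\emptyset)=0 .
\end{equation*}
Then $\hc_i(X)\leq c_i(X)$, and $\hc_i(X)\leq\hc_i(Y)$ whenever $X\subseteq Y$.

\begin{definition}[$\alpha$-EFX]
An allocation $\bX$ is $\alpha$-EFX if $\hc_i(X_i)\leq\alpha\cdot c_i(X_j)$ for all distinct $i,j\in N$.
It is EFX if this holds with $\alpha=1$.
\end{definition}

Throughout, $\ph=(1+\sqrt5)/2$.
We use the following identities without further mention:
\begin{equation*}
1+1/\ph=\ph,\qquad \ph-1/\ph=1 .
\end{equation*}
For $x,y\geq0$ we have $x\leq\ph y$ if and only if $x^2\leq xy+y^2$, so comparisons involving $\ph$ need only rational arithmetic.

\section{Three Agents}\label{sec:three}

This section proves our main result.
Running time is measured in arithmetic operations.

\begin{theorem}\label{thm:three}
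For three agents with nonnegative additive costs, a $\ph$-EFX allocation always exists and can be computed in $O(m^3)$ time.
\end{theorem}

We work with partitions of $M$ into three bundles, and hand out the bundles only at the end.

\begin{definition}[Acceptance]
In a partition of $M$ into three bundles, agent $i$ \emph{accepts} bundle $X$ if $\hc_i(X)\leq\ph\, c_i(Y)$ for both other bundles $Y$, and \emph{rejects} it otherwise.
The partition is \emph{assignable} if the agents can be matched to distinct bundles that they accept.
\end{definition}

Every agent accepts each of her cheapest bundles, and every agent accepts a bundle with at most one item.
Assignability can be tested in $O(m)$ time, and an assignable partition gives a $\ph$-EFX allocation.

\subsection{Blocked Partitions}

We begin with the situation in which agents $1$ and $2$ compete for one bundle.

\begin{definition}[Blocked Partition]
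A partition $(P,Q,Z)$ is \emph{blocked} if
\begin{equation*}
\min\{\hc_i(Q),\hc_i(Z)\}>\ph\, c_i(P)\qquad\text{for both } i\in\{1,2\}.
\end{equation*}
\end{definition}

In a blocked partition, $Q$ and $Z$ have at least two items each.

\begin{lemma}\label{lem:blocked}
Suppose that in $(P,Q,Z)$ agent $3$ accepts both $Q$ and $Z$, and at least one of agents $1$ and $2$ accepts $P$.
Then the partition is assignable or blocked.
\end{lemma}
\begin{proof}
Say that agent $1$ accepts $P$ and that the partition is not assignable.
Then agent $2$ rejects $Q$ and $Z$, since agent $3$ would take whichever is left.
So agent $2$ accepts $P$, and for the same reason agent $1$ rejects $Q$ and $Z$.
Hence $P$ is the cheapest bundle for both of them, and their four rejections are the required inequalities.
\end{proof}

The next lemma provides items that agent $3$ can afford to move between $Q$ and $Z$.

\begin{lemma}\label{lem:cheap}
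Let $(P,Q,Z)$ be a blocked partition in which agent $3$ accepts $Q$ and $Z$, and let $h=\max\{\hc_3(Q),\hc_3(Z)\}$.
Then either we can find an assignable partition in $O(m)$ time, or each of $Q$ and $Z$ contains an item that costs agent $3$ at most $h/\ph$.
\end{lemma}
\begin{proof}
By symmetry it suffices to consider $Q$.
If $|Q|\geq3$, its cheapest item under $c_3$ costs at most $\hc_3(Q)/2\leq h/\ph$.
So let $Q=\{x,y\}$ with $c_1(x)\geq c_1(y)$, and suppose that $c_3(x)>h/\ph$.
We construct an assignable partition.
Let $\mu=\min\{c_1(x),c_1(Z)\}$.
Since $c_1(x)=\hc_1(Q)$ and the partition is blocked, we have $c_1(P)<\mu/\ph$.
\begin{itemize}
\item If $c_1(y)\geq c_1(Z)$, then $\mu=c_1(Z)$ and $c_1(P\cup Z)\leq\ph\mu\leq\ph\, c_1(y)$.
So agent $1$ accepts the first bundle of $(P\cup Z,\{x\},\{y\})$, and the other agents take the singletons.
\item If $c_1(y)<c_1(Z)$, then $c_1(y)\leq\mu$ and $c_1(P+y)\leq\ph\mu$.
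So agent $1$ accepts the first bundle of $(P+y,\{x\},Z)$, and agent $2$ accepts $\{x\}$.
Agent $3$ accepts $Z$ because $\hc_3(Z)\leq h<\ph\, c_3(x)$ and $\hc_3(Z)\leq\ph\, c_3(P)\leq \ph\, c_3(P+y)$.\qedhere
\end{itemize}
\end{proof}

\subsection{The Invariant and the Initial Partition}

\begin{definition}[Anchor]
A bundle $P$ is an \emph{anchor} if for all disjoint $X,Y\subseteq M\setminus P$,
\begin{equation*}
\hc_3(X)\leq\ph\, c_3(Y)\quad\Longrightarrow\quad\hc_3(X)\leq\ph\, c_3(P).
\end{equation*}
\end{definition}

Every superset of an anchor is an anchor.
If $P$ is an anchor, then in any partition $(P,X,Y)$,
\begin{equation}\label{eq:anchor}
\text{agent $3$ accepts $X$}\quad\Longleftrightarrow\quad\hc_3(X)\leq\ph\, c_3(Y).
\end{equation}
The algorithm never tests whether a bundle is an anchor.
It starts from one and only adds items to it.

\begin{definition}[Admissible Partition]
A partition $(P,Q,Z)$ is \emph{admissible} if
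\begin{itemize}
\item[(A1)] $P$ is an anchor;
\item[(A2)] $c_i(P)\leq\ph\cdot\min\{c_i(Q),c_i(Z)\}$ for both $i\in\{1,2\}$;
\item[(A3)] $c_i(P)\leq\min\{c_i(Q),c_i(Z)\}$ for at least one $i\in\{1,2\}$.
\end{itemize}
\end{definition}

The definition is symmetric in $Q$ and $Z$, and in agents $1$ and $2$.
A blocked partition whose first bundle is an anchor is admissible.

\begin{lemma}\label{lem:init}
In $O(m\log m)$ time we can find a partition that is assignable or admissible.
\end{lemma}
\begin{proof}
Go through the items in non-increasing order of $c_3$, and put each into the bundle that is currently cheapest under $c_3$.
The last item put into a bundle is a cheapest item of that bundle, so $\hc_3(X)\leq c_3(Y)$ for any two of the resulting bundles $X$ and $Y$.
In particular, agent $3$ accepts all three.
Name them $P,Q,Z$ so that $P$ is cheapest for agent $1$.

By Lemma~\ref{lem:blocked} we may assume that $(P,Q,Z)$ is blocked.
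Let $s=\min_{e\in Q}c_3(e)$ and $t=\min_{e\in Z}c_3(e)$.
Since $\hc_3(Q)$ and $\hc_3(Z)$ are at most $c_3(P)$, we have
\begin{equation*}
c_3(Q\cup Z)\leq 2c_3(P)+s+t ,
\end{equation*}
and by Lemma~\ref{lem:cheap} we may assume that $\max\{s,t\}\leq c_3(P)/\ph$.

It remains to show that $P$ is an anchor.
Let $X,Y\subseteq Q\cup Z$ be disjoint with $\hc_3(X)\leq\ph\, c_3(Y)$.
If $X=\emptyset$ or $c_3(Y)\leq c_3(P)$, there is nothing to prove.
Otherwise $c_3(X)\leq c_3(P)+s+t$.
Every item of $X$ costs agent $3$ at least $\min\{s,t\}$, so
\begin{equation*}
\hc_3(X)\leq c_3(P)+\max\{s,t\}\leq\ph\, c_3(P).\qedhere
\end{equation*}
\end{proof}

\subsection{Enlarging the Anchor}\label{sec:enlarge}

Throughout this subsection, $(P,Q,Z)$ is admissible and not assignable, and the bundles are named so that $\hc_3(Z)\leq\hc_3(Q)$.
To \emph{make progress} means to find, in $O(m)$ time, either an assignable partition or an admissible partition whose first bundle strictly contains $P$.
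For $i\in\{1,2\}$ we write $p_i=c_i(P)$.

By~\eqref{eq:anchor} agent $3$ accepts $Z$, and by (A2) agents $1$ and $2$ accept $P$.
Hence agents $1$ and $2$ both reject $Q$:
\begin{equation}\label{eq:rejectQ}
\hc_i(Q)>\ph\cdot\min\{p_i,c_i(Z)\}\qquad\text{for both }i\in\{1,2\}.
\end{equation}
In particular $|Q|\geq2$.
Let $e$ be a cheapest item of $Q$ under $c_3$, and define
\begin{equation*}
R=Q-e,\qquad h=c_3(R)=\hc_3(Q).
\end{equation*}
Note that $R\neq\emptyset$ and $c_3(e)\leq h$.
We first try to move $e$ from $Q$ to $Z$, which gives the partition
\begin{equation*}
\Pi=(P,R,Z+e).
\end{equation*}

\begin{lemma}\label{lem:cases}
Either we can find an assignable partition in $O(m)$ time, or agent $3$ accepts $Z+e$ in $\Pi$ and one of the following holds:
\begin{itemize}
\item[(a)] $c_i(R)<p_i/\ph$ for both $i\in\{1,2\}$;
\item[(b)] agents $1$ and $2$ both reject $R$ in $\Pi$, and $\Pi$ is admissible.
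\end{itemize}
\end{lemma}
\begin{proof}
By~\eqref{eq:anchor}, agent $3$ accepts $Z+e$ in $\Pi$ if $\hc_3(Z+e)\leq\ph h$.
If she rejects $Q$ in $(P,Q,Z)$, then $c_3(Z)<h/\ph$ by~\eqref{eq:anchor}, and so $c_3(Z+e)\leq h/\ph+h=\ph h$.
If she accepts $Q$, then $(P,Q,Z)$ is blocked by Lemma~\ref{lem:blocked}.
Let $z$ be a cheapest item of $Z$ under $c_3$.
Unless Lemma~\ref{lem:cheap} returns an assignable partition, both $c_3(e)$ and $c_3(z)$ are at most $h/\ph$, and so
\begin{equation*}
\hc_3(Z+e)=\hc_3(Z)+\max\{c_3(e),c_3(z)\}\leq h+h/\ph=\ph h.
\end{equation*}

Now let $i\in\{1,2\}$.
By (A2) we have $p_i\leq\ph\, c_i(Z+e)$.
If $c_i(R)\geq p_i/\ph$, then agent $i$ accepts $P$ in $\Pi$.
Otherwise $R$ is her cheapest bundle in $\Pi$ and she accepts it.
So each of the two agents accepts $P$ or $R$.
Unless $\Pi$ is assignable, it follows that they both reject $P$ or both reject $R$.
In the first case (a) holds.
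In the second case,
\begin{equation*}
c_i(R)\geq\hc_i(R)>\ph\cdot\min\{p_i,c_i(Z+e)\}\geq p_i\qquad\text{for both } i\in\{1,2\}.
\end{equation*}
As $c_i(Z+e)\geq c_i(Z)$, conditions (A1)--(A3) carry over to $\Pi$, and (b) holds.
\end{proof}

In case (a), the set $R$ is cheap for agents $1$ and $2$, and we try to add all of it to $P$.

\begin{lemma}\label{lem:light}
In case (a) we can make progress.
\end{lemma}
\begin{proof}
Consider the partition $\Pi'=(P\cup R,\{e\},Z)$, in which agent $3$ accepts $\{e\}$.
Fix $i\in\{1,2\}$.
From (a) and~\eqref{eq:rejectQ} we get
\begin{equation}\label{eq:light}
c_i(P\cup R)<\ph p_i,\qquad c_i(e)>\ph\cdot\min\{p_i,c_i(Z)\}-p_i/\ph .
\end{equation}
This has the following consequences in $\Pi'$.
\begin{itemize}
\item If $c_i(Z)\geq p_i$, then $c_i(e)>p_i$, so agent $i$ accepts $P\cup R$.
If in addition $c_i(Z)\leq\ph p_i$, she also accepts $Z$.
\item If $c_i(Z)<p_i$, then $c_i(e)>(\ph-1)c_i(Z)=c_i(Z)/\ph$, because $p_i/\ph\leq c_i(Z)$ by (A2).
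So agent $i$ accepts $Z$.
\end{itemize}
In short, she accepts $P\cup R$ whenever $c_i(Z)\geq p_i$, and she accepts $Z$ whenever $c_i(Z)\leq\ph p_i$.

By (A3) and symmetry, assume that $c_1(Z)\geq p_1$, so that agent $1$ accepts $P\cup R$.
Suppose that $\Pi'$ is not assignable.
Then agent $2$ rejects $Z$, so $c_2(Z)>\ph p_2$.
Therefore agent $2$ accepts $P\cup R$, agent $1$ must reject $Z$, and $c_1(Z)>\ph p_1$.
We now have
\begin{equation}\label{eq:light2}
c_i(Z)>\ph p_i\quad\text{and}\quad c_i(e)>p_i\qquad\text{for both }i\in\{1,2\}.
\end{equation}

Let $f$ be a cheapest item of $Q$ under $c_1$.
Since $c_1(e)>p_1>c_1(R)$, we have $f\in R$.
We claim that $(P+f,Q-f,Z)$ is admissible.
Its first bundle is an anchor.
For both $i\in\{1,2\}$, the first bundle costs less than $\ph p_i$ by~\eqref{eq:light}, while the other two cost more than $p_i$ by~\eqref{eq:light2}.
This gives (A2).
For agent $1$, we have $c_1(Z)>\ph p_1$, and $c_1(Q-f)=\hc_1(Q)>\ph p_1$ by~\eqref{eq:rejectQ}.
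This gives (A3).
\end{proof}

In case (b), if agent $3$ rejects $Q$, the algorithm will simply continue from $\Pi$.
If she accepts $Q$, we try to add $e$ to $P$.
This is the step that may overshoot.

\begin{lemma}\label{lem:heavy}
In case (b), if agent $3$ accepts $Q$ in $(P,Q,Z)$, we can make progress.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:blocked}, the partition $(P,Q,Z)$ is blocked.
In particular $p_i\leq c_i(Z+e)$, so the rejection of $R$ in $\Pi$ means that $\hc_i(R)>\ph p_i$.
Writing $\mu_i=\min\{c_i(R),c_i(Z)\}$, we obtain
\begin{equation}\label{eq:heavy}
\mu_i\geq\min\{\hc_i(R),\hc_i(Z)\}>\ph p_i\qquad\text{for both }i\in\{1,2\}.
\end{equation}

Consider the partition $(P+e,R,Z)$.
Its first bundle is an anchor, and agent $3$ accepts the other two by~\eqref{eq:anchor}, because
\begin{equation*}
\hc_3(Z)\leq\hc_3(Q)=c_3(R),\qquad \hc_3(R)\leq\hc_3(Q)\leq\ph\, c_3(Z).
\end{equation*}
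If agent $1$ or agent $2$ accepts $P+e$, then this partition is assignable or blocked by Lemma~\ref{lem:blocked}, and in both cases we have made progress.
Otherwise $p_i+c_i(e)>\ph\mu_i$ for both $i\in\{1,2\}$.
Together with $p_i<\mu_i/\ph$, this gives
\begin{equation}\label{eq:heavy2}
c_i(e)>\mu_i\quad\text{and}\quad p_i+\mu_i<\ph\mu_i\qquad\text{for both }i\in\{1,2\}.
\end{equation}

Write $\{A,B\}=\{R,Z\}$ so that $\mu_1=c_1(A)\leq c_1(B)$.
We distinguish two cases according to the preference of agent $2$.
\begin{itemize}
\item Suppose that $c_2(B)\leq c_2(A)$.
Then $(P\cup A,B,\{e\})$ is assignable.
Indeed, by~\eqref{eq:heavy2}, agent $1$ has $c_1(P\cup A)<\ph\mu_1\leq\ph\cdot\min\{c_1(B),c_1(e)\}$.
For agent $2$, the bundle $B$ costs $\mu_2$ and is a cheapest one.
Agent $3$ takes $\{e\}$.

\item Suppose that $c_2(A)<c_2(B)$, so that $\mu_i=c_i(A)$ for both $i\in\{1,2\}$.
Let $f$ be a cheapest item of $A$ under $c_1$.
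We claim that $(P+f,\,A-f+e,\,B)$ is admissible.
Its first bundle is an anchor.
By~\eqref{eq:heavy2}, for both $i\in\{1,2\}$ the first bundle costs at most $p_i+\mu_i<\ph\mu_i$, while the other two cost at least $\mu_i$.
This gives (A2).
By~\eqref{eq:heavy},
\begin{equation*}
c_1(P+f)<\hc_1(A)+c_1(f)=c_1(A)=\mu_1,
\end{equation*}
which gives (A3).\qedhere
\end{itemize}
\end{proof}

\subsection{The Complete Algorithm}

\paragraph{The Algorithm}
Algorithm~\ref{alg:three} combines the preceding lemmas.
A round either makes progress or replaces the current partition by $\Pi$.
We call a round of the second kind a \emph{transfer}.

\begin{algorithm}[htb]
\caption{$\ph$-EFX Allocation for Three Agents}\label{alg:three}
compute $(P,Q,Z)$ by Lemma~\ref{lem:init}\;
\While{$(P,Q,Z)$ is not assignable}{
  exchange the names of $Q$ and $Z$ if $\hc_3(Z)>\hc_3(Q)$\;
  let $e$ be a cheapest item of $Q$ under $c_3$\;
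  \uIf{Lemma~\ref{lem:cases} finds an assignable partition}{
    replace $(P,Q,Z)$ by that partition\;}
  \uElseIf{$c_i(Q-e)<c_i(P)/\ph$ for both $i\in\{1,2\}$}{
    replace $(P,Q,Z)$ by the partition from Lemma~\ref{lem:light}\;}
  \uElseIf{agent $3$ accepts $Q$}{
    replace $(P,Q,Z)$ by the partition from Lemma~\ref{lem:heavy}\;}
  \Else{
    $(P,Q,Z)\gets(P,Q-e,Z+e)$ \quad (a transfer)\;}
}
\KwOut{a matching of the agents to bundles that they accept}
\end{algorithm}

\begin{proof}[Proof of Theorem~\ref{thm:three}]
By Lemmas~\ref{lem:init}--\ref{lem:heavy}, the current partition is always assignable or admissible.
For a transfer, this follows from case (b) of Lemma~\ref{lem:cases}.
Hence every round is well defined, and the output is $\ph$-EFX if the algorithm stops.

A round that is not a transfer either is the last one or enlarges $P$, and a transfer leaves $P$ unchanged.
So at most $m+1$ rounds are not transfers.
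A transfer takes an item from a bundle $Q$ that agent $3$ rejects, and by Lemma~\ref{lem:cases} she accepts the receiving bundle $Z+e$ afterwards.
If the next round is again a transfer, it must therefore take its item from $Q-e$.
Thus consecutive transfers shrink the same bundle, and there are at most $m$ of them in a row.
In total there are $O(m^2)$ rounds, and each takes $O(m)$ time.
\end{proof}

\section{Four or More Agents}\label{sec:general}

We now let the number of agents be part of the input.

\begin{theorem}\label{thm:general}
For $n\geq4$ agents with nonnegative additive costs and any rational $\eps>0$, a $(3-2/n+\eps)$-EFX allocation can be computed in time polynomial in the input length and $1/\eps$.
\end{theorem}

In particular, a $(3-1/n)$-EFX allocation can be computed in polynomial time.
We use two known results.
The first is that an EFX allocation can be computed in polynomial time when $m\leq2n$~\cite{KMS23}.
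The second is Murhekar's algorithm for approximate earning-restricted equilibria, a notion introduced in~\cite{GMQ25}.
We state it for a common earning limit $\beta$.

\begin{theorem}[{\cite[Theorem 2]{Mur26}}]\label{thm:er}
Suppose that all costs are positive, and let $\delta\in(0,1)$ and $\beta\geq n/m$ be rational.
In time polynomial in the input length and $1/\delta$, one can compute prices $p(e)>0$ and payments $b_{ie}\geq0$ such that, with $q(e)=\min\{p(e),\beta\}$,
\begin{enumerate}
\item $\sum_{i\in N}b_{ie}=q(e)$ for every item $e$;
\item $1-\delta\leq\sum_{e\in M}b_{ie}\leq1+\delta$ for every agent $i$;
\item if $b_{ie}>0$, then $c_i(e)/p(e)=\min_{f\in M}c_i(f)/p(f)$.
\end{enumerate}
\end{theorem}

We extend $p$ and $q$ additively to bundles.
Rescaling an agent's costs does not affect $\alpha$-EFX, so by the third property we may assume that
\begin{equation}\label{eq:mpb}
c_i(e)\geq p(e)\ \text{ for all $i$ and $e$},\qquad c_i(e)=p(e)\ \text{ whenever } b_{ie}>0 .
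\end{equation}

\subsection{The Allocation Algorithm}

The algorithm rounds the payments to an allocation and then merges bundles.
The prefix constraints in the next proof are those of Budish et al.~\cite{BCKM13}.
A saving of order $1/n$ in such roundings is familiar from the linear discrepancy of totally unimodular matrices~\cite{Doe04,BH05}.

\begin{lemma}\label{lem:round}
In polynomial time we can compute an allocation $\bY$ such that, for every agent $i$, all $e\in Y_i$ satisfy $b_{ie}>0$, and
\begin{equation*}
\Big|\,q(Y_i)-\sum_{e\in M}b_{ie}\Big|\leq\Big(1-\frac1n\Big)\beta .
\end{equation*}
\end{lemma}
\begin{proof}
Consider the bipartite graph with edge set $E=\{(i,e):b_{ie}>0\}$.
While it has a cycle, alternately raise and lower the payments along the cycle by the same amount until one of them vanishes.
This preserves the sum at every agent and every item, and creates no new edge.
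We may thus assume that $|E|\leq n+m-1$.

Number the items so that $q(1)\geq\cdots\geq q(m)$, and put $q(m+1)=0$.
For $y\in\mathbb R^E$, extended by zero outside $E$, write $y_i[k]=\sum_{e\leq k}y_{ie}$.
Let $x_{ie}=b_{ie}/q(e)$, and let $K$ be the polytope of all nonnegative $y\in\mathbb R^E$ with
\begin{equation*}
\sum_{i\in N}y_{ie}=1\ \text{ for all } e,\qquad
\lfloor x_i[k]\rfloor\leq y_i[k]\leq\lceil x_i[k]\rceil\ \text{ for all } i \text{ and } k .
\end{equation*}
Then $x\in K$.
The sets of variables in these constraints form two laminar families, so the constraint matrix is totally unimodular and the vertices of $K$ are integral.
The $m$ equations involve disjoint nonempty sets of variables, so $K$ has dimension at most $|E|-m\leq n-1$.

By the algorithmic form of Carath\'eodory's theorem~\cite{GLS88}, we can write $x$ as a convex combination of at most $n$ vertices of $K$ in polynomial time.
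One of them, say $y$, has weight at least $1/n$.
Hence $x=\frac1n y+(1-\frac1n)y'$ for some $y'\in K$.
Since $|y_i[k]-y'_i[k]|\leq1$, we get $|y_i[k]-x_i[k]|\leq1-1/n$ for all $i$ and $k$.
Let $Y_i=\{e:y_{ie}=1\}$.
Summation by parts gives
\begin{equation*}
\Big|\,q(Y_i)-\sum_{e\in M}b_{ie}\Big|
=\Big|\sum_{k=1}^m\big(q(k)-q(k+1)\big)\big(y_i[k]-x_i[k]\big)\Big|
\leq\Big(1-\frac1n\Big)q(1)\leq\Big(1-\frac1n\Big)\beta.\qedhere
\end{equation*}
\end{proof}

The next lemma removes the envy caused by items of price above $\beta$.
It is a variant of the chore swaps of~\cite{GMQ25,GM26} and the packet reallocation of~\cite{QFLLC26}.

\begin{lemma}\label{lem:merge}
Let $\bY$ be an allocation such that, for every agent $i$, all $e\in Y_i$ satisfy $b_{ie}>0$, and $\beta\leq q(Y_i)\leq\alpha\beta$.
Then an $\alpha$-EFX allocation can be computed in polynomial time.
\end{lemma}
\begin{proof}
Let $H=\{e:p(e)>\beta\}$, and for each agent $i$ let $k_i=|Y_i\cap H|$ and $S_i=Y_i\setminus H$.
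By~\eqref{eq:mpb},
\begin{equation}\label{eq:residual}
0\leq c_i(S_i)=q(Y_i)-k_i\beta\leq(\alpha-k_i)\beta .
\end{equation}
We maintain a family of disjoint bundles, some of which have an owner.
It starts with the singletons $\{e\}$ for $e\in H$, which have no owner, and the bundles $Y_i$ with $k_i=0$, where $Y_i$ is owned by $i$.
Its size is $n+\sum_{i:k_i\geq1}(k_i-1)$.

The agents with $k_i\geq1$ now take one turn each, in any order.
In her turn, agent $i$ removes her $k_i$ cheapest bundles from the family, and inserts the union of these bundles and $S_i$ as a new bundle that she owns.
The owners of the removed bundles own nothing afterwards.
A turn reduces the size of the family by $k_i-1$.
So there are always enough bundles to choose from, and at the end the family is a partition of $M$ into $n$ bundles.

Every bundle contains an initial one, and hence costs every agent at least $\beta$ by~\eqref{eq:mpb}.
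We claim that if agent $i$ owns $A$, then $c_i(A)\leq\alpha\, c_i(B)$ for every other bundle $B$ in the family.
At the start this follows from~\eqref{eq:residual}.
When agent $i$ creates $A$, every other bundle $B$ satisfies
\begin{equation*}
c_i(A)\leq(\alpha-k_i)\beta+k_i\, c_i(B)\leq\alpha\, c_i(B).
\end{equation*}
The inequality persists as long as $A$ stays in the family, because each bundle created in the meantime contains an earlier bundle other than $A$.

At the end, the owned bundles have distinct owners and all other bundles are singletons.
Giving the former to their owners and the latter to the remaining agents yields an $\alpha$-EFX allocation.
\end{proof}

\subsection{The Approximation Ratio}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
We may assume that $m>2n$ and $\eps\leq1/n$.
Suppose first that all costs are positive.
Set
\begin{equation*}
\delta=\frac{\eps}{16},\qquad\beta=\frac{1-\delta}{2-1/n},\qquad\alpha=3-\frac2n+\frac\eps2 .
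\end{equation*}
Then $\beta\geq1/2>n/m$, so Theorem~\ref{thm:er} applies.
For every agent $i$, the allocation of Lemma~\ref{lem:round} satisfies $q(Y_i)\geq1-\delta-(1-1/n)\beta=\beta$, and
\begin{equation*}
\frac{q(Y_i)}{\beta}\leq\frac{1+\delta}{1-\delta}\Big(2-\frac1n\Big)+1-\frac1n\leq3-\frac2n+8\delta=\alpha,
\end{equation*}
where we used $(1+\delta)/(1-\delta)\leq1+4\delta$.
Lemma~\ref{lem:merge} now gives an $\alpha$-EFX allocation.

Zero costs are handled by a perturbation, as in~\cite{QFLLC26}.
Scale the costs to integers, add $\eps/(6m)$ to each of them, and compute an $\alpha$-EFX allocation $\bX$ for the perturbed costs.
Since $\alpha<3$, the integer costs satisfy $\hc_i(X_i)\leq\alpha\, c_i(X_j)+\eps/2$ for all $i\neq j$.
If $c_i(X_j)=0$, integrality forces $\hc_i(X_i)=0$.
Otherwise $c_i(X_j)\geq1$, and so $\hc_i(X_i)\leq(\alpha+\eps/2)\,c_i(X_j)$.
Thus $\bX$ is $(3-2/n+\eps)$-EFX.
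\end{proof}

\section{Conclusion and Future Work}\label{sec:conclusion}

We have lowered the EFX ratio for three agents with additive chores from $2$ to the golden ratio, and the polynomial-time ratio for $n$ agents from $3+\eps$ to $3-2/n+\eps$.
Whether three agents always admit an exact EFX allocation remains open.
Our algorithm never takes an item out of the anchor, and allowing such moves is a natural way to seek a smaller ratio.
For $n\geq4$, we do not know whether a ratio below $2$ is always attainable, or whether polynomial time suffices for a ratio below $3$ that is independent of $n$.

\end{document}
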